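\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{introtheo}{Codimension of Zero-Temperature Phase Transitions}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
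\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\renewcommand{\=}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Codimension of zero-temperature phase transitions]{Zero-temperature phase transitions of analytic expanding circle maps have codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are real analytic expanding circle maps whose geometric Gibbs states have no limit at zero temperature, and that these maps form a set of codimension exactly~2.
In every degree this set contains analytic submanifolds of codimension~2, so it is met by an open set of 2-parameter families.
On the other hand, a typical 1-parameter family avoids it, and a typical $q$-parameter family meets it in dimension at most $q-2$.
The construction also yields uniformly hyperbolic quadratic-like maps, and hyperbolic polynomials, with no zero-temperature limit.
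This settles two problems of Coronel and Rivera-Letelier.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in the thermodynamic formalism is whether a system settles into a definite state when it is cooled.
For a mixing expanding map and a H\"older potential there is one equilibrium state at each positive temperature, and its accumulation measures at zero temperature are ground states.
The limit exists if the potential is locally constant~\cite{Bre03}, see also~\cite{JP26}.
It also exists if the ground state is unique, which is the generic case~\cite{CLT01,Con16}.
In general it need not exist~\cite{vER07,CH10,CRL15,BGT18}.
The one-dimensional counterexamples are obtained by adjusting the potential at infinitely many scales.

For the geometric potential of an analytic map no such freedom is apparent.
Coronel and Rivera-Letelier~\cite{CRL} nevertheless found non-convergence in an open set of 2-parameter families of quadratic-like maps.
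It is caused by an irregular critical orbit in the Julia set.
For expanding maps they report only smooth examples, of infinite codimension, and they leave two problems open.
Do the geometric Gibbs states of every real analytic expanding circle map converge?
Is there a uniformly hyperbolic quadratic-like map for which they do not?

We answer both questions, and for circle maps we determine how many parameters are needed to observe non-convergence.
For an expanding map~$f$ and $t>0$, the \emph{geometric Gibbs state}~$\rho_t$ is the invariant probability measure~$\mu$ that maximizes
\[ h_\mu(f)-t\int\log|f'|\dd\mu . \]
Following~\cite{CRL}, we say that~$f$ has a \emph{zero-temperature phase transition} if~$\rho_t$ has no weak* limit as $t\to+\infty$.
Here is a short form of the Main Theorem, which is stated in~\S\ref{s:main}.

\begin{introtheo}
For real analytic expanding circle maps of any given degree $d\ge2$, the following properties hold.
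\begin{enumerate}
\item[1.] There is a nonempty open set of 2-parameter families, each of which contains a map with a zero-temperature phase transition.
\item[2.] In a typical 1-parameter family, no map has a zero-temperature phase transition.
In a typical family with $q\ge2$ parameters, the maps that have one form a parameter set of Hausdorff dimension at most $q-2$.
\end{enumerate}
\end{introtheo}

Thus, robust non-convergence does not require a critical point, and the number of parameters is the same as in~\cite{CRL}.
The examples can be taken arbitrarily close to the linear map.
We also obtain uniformly hyperbolic quadratic-like maps, and hyperbolic polynomials, with a zero-temperature phase transition (Theorem~\ref{t:complex}).

The mechanism is as follows.
Near a periodic ground state, a low-temperature Gibbs state looks like a dilute gas of homoclinic excursions.
Take two periodic orbits of the same period.
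We impose that their Lyapunov exponents agree, and that their cheapest excursions have the same energy.
These are the only two equations.
The two gases then have the same pressure to first order, and the competition is decided by the second-order term, which is an excluded volume.
Two excursions that are~$k$ periods apart repel with an energy of order~$\theta^k$, where~$\theta^{-1}$ is the multiplier of the periodic orbit.
So the excluded volume is close to a staircase function of~$\log t$, which rises by one period each time~$t$ is multiplied by~$\theta^{-1}$.
Since the potential is geometric, the first equation forces~$\theta$ to be the same for both orbits.
If the durations of the two excursions differ by half a period, the two staircases can interlace, and then each orbit wins infinitely often.

To prove item~2, we show that a zero-temperature phase transition always forces two independent equations.
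One is the coexistence of two ground states.
The other belongs to a collection that may be uncountable, but has dimension zero.

\subsection{Notes and references}
The proof of item~2 uses the theorem of Gao and Shen~\cite{GS} that optimizing measures of analytic potentials have zero entropy.
It also follows a strategy of Gao, Shen, and Zhang~\cite{GSZ}, who proved that a prevalent analytic potential has a periodic ground state.
They first discard tangencies, in the manner of Tsujii~\cite{Tsu01}, and then show that a nonperiodic ground state forces an identity, as in the work of Bousch~\cite{Bou00}.
Here the map varies instead of the potential, and we need a bound on the codimension instead of a null set.
For interval exchanges in this context, see also~\cite{Bro26}.
Formula~\eqref{e:gap} is modeled on Bonahon's transverse H\"older distributions~\cite{Bon97}.
The use of semiconcavity to control the coexistence of ground states is as in~\cite{BC08,Ber10}.

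The three barriers in~\S\ref{s:selection} are those of Bissacot, Garibaldi, and Thieullen~\cite{BGT18}, who determined the limit for a class of double-well potentials on the shift.
See also~\cite{BLL12}, and~\cite{LM24} for the exponential rate of the pressure.
In the class of~\cite{BGT18} non-convergence requires the barriers to vanish, whereas in our examples they are positive.
The log-periodic behavior of the series~\eqref{e:G} is classical, see for example~\cite{FGD95}.

\subsection{Organization}
After the preliminaries in~\S\ref{s:prelim}, we state our results in~\S\ref{s:main}.
In~\S\ref{s:criterion} we give a criterion for non-convergence, and in~\S\ref{s:examples} we construct maps that satisfy it.
The remaining sections, which are independent of these two, prove the bound on the codimension.
In~\S\ref{s:order} we describe the orbits of least energy, in~\S\ref{s:selection} we treat the case of two periodic ground states, and in~\S\ref{s:codim} we count equations.

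\section{Preliminaries}
\label{s:prelim}
Put $\T\=\R/\Z$ and $S_n\varphi\=\sum_{k=0}^{n-1}\varphi\circ f^k$.
The letter~$C$ denotes a positive constant that may change from line to line.

\subsection{Equilibrium states}
A \emph{repeller} is an open and topologically mixing map $f\colon J\to J$ with $|f'|>1$.
Here either~$f$ is smooth and~$J$ is~$\T$ or a real Cantor set, or~$f$ is a polynomial and~$J$ is its Julia set.
We refer to~\cite{PU10} for the following facts.

For a Lipschitz function~$\varphi$, the potential $-t\varphi$ has a unique equilibrium state~$\rho_t$.
Its pressure~$P(t)$ is convex in~$t$, with $P'(t)=-\int\varphi\dd\rho_t$.
Every accumulation measure of~$\rho_t$ as $t\to+\infty$ minimizes the integral of~$\varphi$.
We have $\rho_t=\zeta_tm_t$, where
\begin{equation}\label{e:RPF}
\sum_{f(x)=y}e^{-t\varphi(x)}\zeta_t(x)=e^{P(t)}\zeta_t(y)
\quad\text{and}\quad
m_t(f(B))=\int_Be^{P(t)+t\varphi}\dd m_t
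\end{equation}
whenever~$f$ is injective on~$B$.
If $J=\T$, the Lipschitz constant of $\log\zeta_t$ is~$O(t)$.
Finally, by Rokhlin's formula and Jensen's inequality, for every invariant probability measure~$\mu$, bounded Borel function~$\Psi$, and $n\ge1$, we have
\begin{equation}\label{e:jensen}
h_\mu(f)+\int\Psi\dd\mu\le\frac1n\log\sup_{y\in J}\sum_{f^n(x)=y}e^{S_n\Psi(x)}.
\end{equation}

\subsection{Analytic circle maps}
\label{ss:analytic}
Fix an integer $d\ge2$ and $r_0>0$, and put $L(x)\=dx$.
Let~$E$ be the Hilbert space of real functions~$v$ on~$\T$ with $\|v\|^2\=\sum_n|\widehat v(n)|^2e^{r_0|n|}<+\infty$, and put
\[ \cE\=\{f\in L+E\mid f'>1\}. \]
For~$f$ in~$\cE$, let~$\pi_f$ be the homeomorphism of~$\R$ that commutes with integer translations and satisfies $f\circ\pi_f=\pi_f\circ L$.
Put $\varphi_f\=\log f'\circ\pi_f$.
The construction of~$\pi_f$ by the contraction principle shows that each point of~$\cE$ has a complex neighborhood on which $f\mapsto\pi_f-\mathrm{id}$ and $f\mapsto\varphi_f$ are bounded and holomorphic, with values in a space of H\"older functions.

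A \emph{full orbit} is a sequence $\ux=(x_k)_{k\in\Z}$ in~$\T$ with $f(x_k)=x_{k+1}$.
The shift~$\sigma$ is an expansive homeomorphism of the space of full orbits.
When~$f$ varies, we use~$\pi_f$ to identify its orbits and invariant measures with those of~$L$.
Thus the Lyapunov exponent $\chi_\mu(f)\=\int\varphi_f\dd\mu$ of a given measure~$\mu$ is an analytic function of~$f$.
Put $\chi_{\inf}\=\min_\mu\chi_\mu$.
A \emph{ground state} of~$f$ is a measure attaining this minimum.

\subsection{Sub-actions}
\label{ss:subaction}
By Ma\~n\'e's lemma~\cite{Bou00,CLT01}, for each~$f$ in~$\cE$ there is a Lipschitz function~$u$ such that
\[ \psi\=\log f'-\chi_{\inf}(f)+u-u\circ f\ge0, \]
and whose Lipschitz constant is locally bounded in~$f$.
Fix such a~$u$, and let~$Z(f)$ be the set of full orbits along which~$\psi$ vanishes.
An invariant measure is a ground state if and only if its lift is supported on~$Z(f)$.

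\begin{theo}[Gao--Shen~\cite{GS}]\label{t:GS}
If a real analytic expanding circle map is not analytically conjugate to a linear map, then each of its ground states has zero entropy.
\end{theo}

\begin{lemm}\label{l:entropy}
Suppose that~$f$ in~$\cE$ is not analytically conjugate to~$L$, and let $\varepsilon>0$.
Then there is a compact $\sigma$-invariant set of topological entropy less than~$\varepsilon$ that contains~$Z(g)$ for every~$g$ close to~$f$.
\end{lemm}
\begin{proof}
Let~$C$ bound the oscillation of~$u$ for maps near~$f$.
Let~$Y_n$ be the set of full orbits along which every sum of~$n$ consecutive values of~$\varphi_f$ is at most $n\chi_{\inf}(f)+C+1$.
It contains~$Z(g)$ for~$g$ close to~$f$, and every invariant measure~$\mu$ on it satisfies $\chi_\mu(f)\le\chi_{\inf}(f)+(C+1)/n$.
By Theorem~\ref{t:GS}, the upper semicontinuity of entropy, and the variational principle, the entropy of~$Y_n$ tends to~$0$.
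\end{proof}

\section{Main Theorem}
\label{s:main}

\begin{defi}
A map in~$\cE$ is \emph{tame} if it has a unique ground state, or if it has exactly two ergodic ground states, both periodic, and~$\rho_t$ converges to one of them or to their midpoint.
\end{defi}

A tame map has no zero-temperature phase transition.

We understand ``typical'' in the sense of prevalence~\cite{HSY92}.
Let~$(v_n)$ be the trigonometric orthonormal basis of~$E$, and let~$(\gamma_n)$ be any summable sequence of positive numbers.
Denote by~$\fm$ the law of $\sum_ns_n\gamma_nv_n$, where the~$s_n$ are independent and uniformly distributed in $[-1,1]$.

\begin{maintheo}
The following properties hold.
\begin{enumerate}
\item[1.] Every neighborhood of~$L$ in~$\cE$ contains a nonempty real analytic submanifold~$\cM$ of codimension~$2$ with the following property.
Each~$f$ in~$\cM$ has distinct periodic measures~$\delta^+$ and~$\delta^-$, and there are $A>0$ and~$\theta$ in $(0,1)$ such that, with $\tau(t)\=\log(At)/\log(1/\theta)$,
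\begin{equation}\label{e:oscillation}
\begin{aligned}
\rho_t&\to\delta^+ &&\text{as $t\to+\infty$ with } \dist\left(\tau(t),\tfrac34+\Z\right)<\tfrac1{20},\\
\rho_t&\to\delta^- &&\text{as $t\to+\infty$ with } \dist\left(\tau(t),\tfrac14+\Z\right)<\tfrac1{20}.
\end{aligned}
\end{equation}
Moreover, $\cM$ contains an analytic arc such that, for every sequence $t_j\to+\infty$, the sequence~$(\rho_{t_j})$ diverges for a residual set of maps in the arc.
\item[2.] Let $\lambda\mapsto f_\lambda$ be a locally Lipschitz map from an open subset of~$\R^q$ to~$\cE$.
Then for $\fm$-almost every~$v$, the set
\[ \{\lambda\mid f_\lambda+v\text{ is in $\cE$ and is not tame}\} \]
is empty if $q=1$, and has Hausdorff dimension at most $q-2$ if $q\ge2$.
\end{enumerate}
\end{maintheo}

\begin{rema}[Robustness and sharpness]
For $q\ge2$, the $q$-parameter families that meet~$\cM$ transversally form a nonempty $C^1$-open set.
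In each of them, zero-temperature phase transitions occur along a submanifold of dimension $q-2$.
So the bound in item~2 is attained, and the number~2 in item~1 cannot be lowered.
\end{rema}

\begin{rema}[Sensitive dependence]
In the terminology of~\cite[Definition~1.1]{CRL}, the arc in item~1 has sensitive dependence of low-temperature geometric Gibbs states at each of its parameters.
\end{rema}

\begin{theo}\label{t:complex}
There are a uniformly hyperbolic real quadratic-like map and a hyperbolic real polynomial whose geometric Gibbs states on the Julia set satisfy~\eqref{e:oscillation}.
\end{theo}

In both cases the Julia set is a Cantor set.
The proof does not control the degree of the polynomial, and we do not know whether it can be~2.

\section{A criterion for non-convergence}
\label{s:criterion}
In this section we compute the pressure near a homoclinic orbit to second order (Lemma~\ref{l:expansion}), and then we let two homoclinic orbits compete (Proposition~\ref{p:criterion}).
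It is convenient to allow an arbitrary smooth function~$\varphi$ in place of $\log|f'|$.

\subsection{Loops}
\label{ss:loops}
Let~$f$ be a smooth map defined on an open subset of~$\R$ or~$\T$, with $|f'|>1$.
A \emph{loop of type $(p,\ell)$} consists of a compact interval~$I$, an increasing inverse branch~$g_0$ of~$f^p$, and an inverse branch~$g_1$ of~$f^\ell$, both mapping~$I$ into its interior.
We require that the intervals
\begin{equation}\label{e:tower}
f^k(g_0(I)),\ 0\le k<p,\quad\text{and}\quad f^k(g_1(I)),\ 0\le k<\ell,
\end{equation}
are pairwise disjoint, and that those with $k\ge1$ are disjoint from~$I$.
Let~$N$ be their union, $X$ the set of points whose forward orbit stays in~$N$, and $\Lambda\=X\cap I$.
Then~$X$ is a transitive subshift of finite type contained in the interior of~$N$, and $\Lambda=g_0(\Lambda)\cup g_1(\Lambda)$.
Let~$a$ be the fixed point of~$g_0$, and put $\theta\=g_0'(a)$ and $y_0\=g_1(a)$.

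Given a smooth function~$\varphi$, let~$\chi$ be its average on the orbit of~$a$, and put
\[ \Phi_0\=S_p(\varphi-\chi)\circ g_0,\quad \Phi_1\=S_\ell(\varphi-\chi)\circ g_1,\quad U\=\sum_{k\ge0}\Phi_0\circ g_0^k . \]
Then there are a number~$c$ and a function~$W$ with $W(a)=0$, such that
\begin{equation}\label{e:normal}
\Phi_0+U\circ g_0-U=0\quad\text{and}\quad\Phi_1+U\circ g_1-U=c+W .
\end{equation}
The number~$c$ is the energy of one excursion, and~$W$ is the interaction between consecutive excursions.
Put
\[ A\=\lim_{k\to+\infty}\theta^{-k}W(g_0^k(y_0)). \]
The loop is \emph{repulsive} if $c>0$, $A>0$, and $W>0$ on $\Lambda\setminus\{a\}$.

Loops persist under perturbation of~$f$.
The numbers $\theta$, $\chi$, $c$, and~$A$ depend only on the germs of~$f$ and~$\varphi$ along~$X$.
They are given by exponentially convergent series and products, so they depend in a $C^1$ way on $(f,\varphi)$ in the $C^\infty$ topology.
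The set $\Lambda\setminus\{a\}$ lies on one side of~$a$, and~$A$ has the sign of $W'(a)(y_0-a)$.
Hence being repulsive is an open condition.

\subsection{The pressure of a loop}
For $x>0$, put
\begin{equation}\label{e:G}
G_\theta(x)\=\sum_{k\ge0}\bigl(1-e^{-x\theta^k}\bigr).
\end{equation}

\begin{lemm}\label{l:expansion}
For a repulsive loop, the pressure~$P$ of $-t(\varphi-\chi)$ on~$X$ is positive, and
\[ \frac1{pP}=e^{tc}+\frac\ell p-\frac12+G_\theta(At)+o(1)\quad\text{as }t\to+\infty . \]
\end{lemm}
\begin{proof}
The first return map to~$\Lambda$ has zero pressure for the potential induced by $-t(\varphi-\chi)-P$.
So by~\eqref{e:normal} there is a continuous function $\zeta>0$ on~$\Lambda$ with
\[ \zeta=e^{-pP}\zeta\circ g_0+e^{-\ell P-t(c+W)}\zeta\circ g_1 . \]
Evaluating at~$a$ gives $P>0$.
Iterating the first term gives $\cL\zeta=e^{tc+\ell P}\zeta$, where
\[ \cL\xi(y)\=\sum_{k\ge0}e^{-kpP-tW(g_0^k(y))}\,\xi(g_1\circ g_0^k(y)). \]
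Put $R\=\cL\one$.
Since $W\ge0$, we have $e^{tc}\le\sup R\le(1-e^{-pP})^{-1}$, and so $P=O(e^{-tc})$.

Put $\Gamma(y)\=\sum_{k\ge0}(1-e^{-tW(g_0^k(y))})$.
The function $W\circ g_0^k$ and its derivative are $O(\theta^k)$.
It follows that $\Gamma=O(\log t)$, that~$\Gamma$ has Lipschitz constant~$O(t)$ on~$\Lambda$, and that
\[ R=\frac1{1-e^{-pP}}-\Gamma+O(P\log^2t)=\frac1{pP}+\frac12-\Gamma+o(1). \]
If $\theta^k\le t^{-2}$, then $|g_1\circ g_0^k(y)-y_0|=O(t^{-2})$, and therefore $R(g_1\circ g_0^k(y))=R(y_0)+o(1)$.
For the remaining $O(\log t)$ values of~$k$ the error is $O(\log t)$.
As~$R$ is exponentially large, we obtain uniformly on~$\Lambda$
\[ \cL R=(R(y_0)+o(1))R+O(\log^2t)=(R(y_0)+o(1))R . \]
The operator~$\cL$ is positive and~$\zeta/R$ is bounded above and below, so $e^{tc+\ell P}=R(y_0)+o(1)$.
Multiplying by $e^{-\ell P}$ yields
\[ e^{tc}=\frac1{pP}-\frac\ell p+\frac12-\Gamma(y_0)+o(1). \]

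It remains to show that $\Gamma(y_0)-G_\theta(At)\to0$.
Given~$\eta$ in $(0,1/2)$, we have $|W(g_0^k(y_0))-A\theta^k|\le\eta A\theta^k$ for all but finitely many~$k$.
These terms contribute at most $\eta\sum_kAt\theta^ke^{-At\theta^k/2}\le C\eta$ to the difference.
For each of the other~$k$, the terms of both series tend to~$1$.
\end{proof}

\subsection{Two competing loops}
Let $f\colon J\to J$ be a repeller and~$\varphi$ a smooth function.
Suppose that~$J$ contains the sets~$X^+$ and~$X^-$ of two repulsive loops, of types $(p,\ell^+)$ and $(p,\ell^-)$.
We mark the objects attached to each loop with its sign, and denote by~$\delta^\pm$ the periodic measure of~$a^\pm$.
Consider the equations
\begin{equation}\label{e:closed}
\chi^+=\chi^-\eqqcolon\chi,\quad c^+=c^-\eqqcolon c,\quad\theta^+=\theta^-\eqqcolon\theta,
\end{equation}
and the open conditions
\begin{equation}\label{e:open}
\theta^+<2^{-50},\quad
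\frac{\ell^--\ell^+}p\in\frac12+\Z,\quad
\left|\frac{\ell^--\ell^+}p+\frac{\log(A^-/A^+)}{\log(1/\theta^+)}\right|<\frac1{20}.
\end{equation}
If~$\varphi$ is a positive multiple of $\log|f'|$ plus a constant, the third equation in~\eqref{e:closed} follows from the first.

The loops are \emph{isolated} if there are $K>0$ and disjoint Borel subsets~$\cN^\pm$ of~$J$ with the following properties.
The set~$X^\pm$ is the maximal invariant set in the closure of~$\cN^\pm$, the set $f(\cN^\pm)$ is disjoint from~$\cN^\mp$, and:
\begin{enumerate}
\item[(a)] If~$P^\pm$ is the pressure of $-t(\varphi-\chi)$ on~$X^\pm$, then for all $t\ge1$, $n\ge1$, and~$y$ in~$J$,
\[ \sum_{\substack{f^n(x)=y\\ x,\dots,f^{n-1}(x)\in\cN^\pm}}e^{-tS_n(\varphi-\chi)(x)}\le e^{Kt+nP^\pm}; \]
\item[(b)] $\varphi-\chi\ge K+3c$ on $J\setminus(\cN^+\cup\cN^-)$.
\end{enumerate}

\begin{rema}\label{r:K}
In our examples each orbit segment in~$\cN^\pm$ is shadowed exponentially by the segments in~$X^\pm$ with the same itinerary.
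Let~$\widetilde\varphi$ be a Lipschitz function with $\widetilde\varphi\le\varphi$ on~$\cN^\pm$ and $\widetilde\varphi=\varphi$ on~$X^\pm$.
Then~(a) holds with a constant~$K$ that depends only on the types of the loops, the shadowing constants, and the Lipschitz constant of~$\widetilde\varphi$.
Indeed, replacing~$\varphi$ by~$\widetilde\varphi$ increases the sum.
Any~$m$ itineraries of length~$n$ can be concatenated in~$X^\pm$ with connections of length at most $p+\ell^\pm$, and this changes the Birkhoff sums of $\widetilde\varphi-\chi$ by~$O(m)$.
Letting $m\to+\infty$ and using $0\le P^\pm\le\log2$ gives~(a).
\end{rema}

\begin{prop}\label{p:criterion}
If two repulsive loops satisfy~\eqref{e:closed} and~\eqref{e:open} and are isolated, then the equilibrium states of $-t\varphi$ on~$J$ satisfy~\eqref{e:oscillation} with $A=A^+$.
\end{prop}
\begin{proof}
\partn{1}
We first compare~$P^+$ and~$P^-$.
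By Lemma~\ref{l:expansion},
\[ P^+-P^-=\frac{e^{-2tc}}p\bigl(\Delta(t)+o(1)\bigr),\quad
\Delta(t)\=\frac{\ell^--\ell^+}p+G_\theta(A^-t)-G_\theta(A^+t). \]
Let $s>0$ satisfy $\dist(s,\Z)\ge1/10$.
In the series $G_\theta(\theta^{-s})$, a term with $k<s$ lies in $[1-\theta^{s-k},1]$, and a term with $k>s$ lies in $[0,\theta^{k-s}]$.
Hence
\[ |G_\theta(\theta^{-s})-\lceil s\rceil|\le\theta^{1/10}/(1-\theta)<1/20 . \]
Write $(\ell^--\ell^+)/p=j+1/2$.
Then $A^+t=\theta^{-\tau(t)}$, and by~\eqref{e:open} we have $A^-t=\theta^{-s}$ with $|s-\tau(t)+j+1/2|<1/20$.
If~$\tau(t)$ is within~$1/20$ of $3/4+\Z$, then $\lceil s\rceil=\lceil\tau(t)\rceil-j$, so $\Delta(t)>2/5$.
If it is within~$1/20$ of $1/4+\Z$, then $\lceil s\rceil=\lceil\tau(t)\rceil-j-1$, so $\Delta(t)<-2/5$.

\partn{2}
Put $\Psi\=-t(\varphi-\chi)-P^+\one_{\cN^+}-P^-\one_{\cN^-}$, and let~$d_0$ bound the number of preimages of a point.
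An orbit segment with~$k$ points outside $\cN^+\cup\cN^-$ has at most $k+1$ maximal stays in this set, and each stay takes place in only one of~$\cN^+$ and~$\cN^-$.
By~(a) and~(b),
\[ \sum_{f^n(x)=y}e^{S_n\Psi(x)}\le\sum_k\binom nk\bigl(d_0e^{-t(K+3c)}\bigr)^k(2e^{Kt})^{k+1}=2e^{Kt}(1+2d_0e^{-3tc})^n . \]
The pressure on~$J$ is at least~$P^\pm$, so~\eqref{e:jensen} gives
\[ \max\{P^+,P^-\}\le h_{\rho_t}(f)-t\int(\varphi-\chi)\dd\rho_t\le P^+\rho_t(\cN^+)+P^-\rho_t(\cN^-)+2d_0e^{-3tc}. \]
Suppose that $t\to+\infty$ with $\Delta(t)>2/5$.
Then $(P^+-P^-)(1-\rho_t(\cN^+))\le2d_0e^{-3tc}$, so $\rho_t(\cN^+)\ge1-Ce^{-tc}$.
Thus every accumulation measure~$\rho$ is supported on~$X^+$.
The first inequality above shows that $\int(\varphi-\chi)\dd\rho\le0$.
By~\eqref{e:normal} and $c+W>0$, this forces $\rho=\delta^+$.
The case $\Delta(t)<-2/5$ is symmetric.
\end{proof}

\section{Maps with a zero-temperature phase transition}
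\label{s:examples}
In this section we prove item~1 of the Main Theorem and Theorem~\ref{t:complex}.
We design a potential over a linear map, and then realize a perturbation of a small multiple of it as a geometric potential.

\subsection{The linear model}
\label{ss:model}
Let~$T$ be either the map~$L$ on~$\T$, or the map $x\mapsto3|x|-2$ on $\{0.3<|x|<1.1\}$.
In the second case the maximal invariant set is a Cantor subset of $[-1,1]$.
For a pair of loops, put
\[ \Xi(f,\varphi)\=(\chi^+-\chi^-,\ c^+-c^-). \]

\begin{lemm}\label{l:model}
There are two loops of~$T$, smooth functions $\varphi_*$, $\varphi_1$, $\varphi_2$, and a $C^\infty$ neighborhood~$\cU$ of $(T,\varphi_*)$, with the following properties.
\begin{enumerate}
\item[1.] For $(f,\varphi)$ in~$\cU$ the loops are repulsive and satisfy~\eqref{e:open}.
If $\Xi(f,\varphi)=0$, they are isolated.
\item[2.] $\Xi(T,\varphi_*+s_1\varphi_1+s_2\varphi_2)=(s_1,s_2)$.
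\item[3.] The function~$\varphi_*$ is nonnegative and not identically zero, and it vanishes on the orbits of~$a^\pm$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $p\=100$, and take a periodic orbit~$\cO$ of minimal period~$p$ with positive multiplier.
For every large~$m$ there is a nonperiodic point, close to a point of~$\cO$, that is mapped to this same point by~$T^m$.
Extend its orbit backwards along~$\cO$.
Let~$a$ be the first point of~$\cO$ on the resulting homoclinic orbit, and let~$y_0$ be a point in its remote past that is close to~$a$.
The time~$\ell$ it takes to go from~$y_0$ to~$a$ is congruent to~$m$ modulo~$p$.
If~$y_0$ is close enough to~$a$, the interval~$I$ centered at~$a$ of radius $2|y_0-a|$ defines a loop of type $(p,\ell)$ with $g_1(a)=y_0$.
Doing this for two different periodic orbits, we obtain loops that satisfy the first two conditions in~\eqref{e:open}, and for which $N^+\cup I^+$ and $N^-\cup I^-$ are disjoint.

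Let $\varphi_0\ge0$ be a smooth function equal to $1+\kappa^\pm(x-y_0^\pm)$ on $g_1^\pm(I^\pm)$, and to~$0$ on the other intervals~\eqref{e:tower}.
For each loop we then have $\chi=0$, $U=0$, $c=1$, and $W(x)=\kappa g_1'\cdot(x-a)$.
So $A=\kappa g_1'\cdot(y_0-a)$, and we can choose small numbers~$\kappa^\pm$ for which the loops are repulsive and~\eqref{e:open} holds.

Let~$\cN^\pm$ be the intersection of the repeller with the set~$N^\pm$ of~$T$.
Let~$K$ be given by Remark~\ref{r:K} for all maps close to~$T$ and all~$\widetilde\varphi$ close to~$\varphi_0$.
Take a smooth function $\eta\ge0$ that vanishes near $X^+\cup X^-$ and equals~$1$ outside $N^+\cup N^-$, and put $\varphi_*\=\varphi_0+(K+5)\eta$.
For $(f,\varphi)$ close to $(T,\varphi_*)$, property~(a) follows from Remark~\ref{r:K} with $\widetilde\varphi=\varphi-(K+5)\eta$.
Property~(b) holds because~$\chi$ is close to~$0$ and~$c$ is close to~$1$.

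Finally, take~$\varphi_1$ equal to~$1$ on~$N^+$ and to~$0$ on~$N^-$.
Take~$\varphi_2$ equal to~$1$ on $g_1^+(I^+)$ and to~$0$ on the rest of $N^+\cup N^-$.
\end{proof}

\subsection{Proof of item~1 of the Main Theorem}
Take $T=L$.
Replace $\varphi_*$, $\varphi_1$, and~$\varphi_2$ by trigonometric polynomials close to them, and put $\phi_s\=\varphi_*+s_1\varphi_1+s_2\varphi_2$.
The affine map $s\mapsto\Xi(L,\phi_s)$ is close to the identity, so it has a nondegenerate zero~$s_0$ close to~$0$.
Define $f_{\varepsilon,s}$ in~$\cE$ and a function $\phi_{\varepsilon,s}$ by
\[ f_{\varepsilon,s}(0)=0,\quad f_{\varepsilon,s}'=d\Bigl(1+\varepsilon\Bigl(\phi_s-\int_\T\phi_s\Bigr)\Bigr),\quad
\phi_{\varepsilon,s}\=\int_\T\phi_s+\frac1\varepsilon\log\frac{f'_{\varepsilon,s}}d . \]
The pair $(f_{\varepsilon,s},\phi_{\varepsilon,s})$ is analytic in $(\varepsilon,s)$, and equals $(L,\phi_s)$ at $\varepsilon=0$.
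By the implicit function theorem there is an analytic curve $s(\varepsilon)$ through~$s_0$, along which this pair lies in~$\cU$, the function~$\Xi$ vanishes, and $\partial_s\Xi$ is invertible.

Fix a small $\varepsilon_0>0$.
The function $g\mapsto\Xi(g,\log g')$ is a bounded linear function of~$\varphi_g$, so it is analytic.
It is a submersion at $f_{\varepsilon_0,s(\varepsilon_0)}$.
Let~$\cM$ be its zero set in a small neighborhood of this map.
For~$g$ in~$\cM$, Lemma~\ref{l:model} and Proposition~\ref{p:criterion} apply to $\varepsilon_0^{-1}\log g'$ plus a constant.
After rescaling~$t$, they give~\eqref{e:oscillation}.

Along the arc $\varepsilon\mapsto f_{\varepsilon,s(\varepsilon)}$ we have
\[ \frac1p\log\frac1\theta=\log d+\varepsilon\Bigl(\chi^+(L,\phi_{s_0})-\int_\T\phi_{s_0}\Bigr)+O(\varepsilon^2), \]
and the coefficient of~$\varepsilon$ is negative by item~3 of Lemma~\ref{l:model}.
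So~$\theta$ is strictly monotone near~$\varepsilon_0$, and the oscillation of~$\tau(t_j)$ on each subarc tends to infinity with~$j$.
Hence, for each~$j_0$ and each of the two conditions in~\eqref{e:oscillation}, the parameters for which the condition holds at some~$t_j$ with $j\ge j_0$ form an open and dense set.
The last assertion of item~1 follows from Baire's theorem.
\qed

\subsection{Proof of Theorem~\ref{t:complex}}
\

\partn{1}
We first construct the quadratic-like map.
Take $T(x)=3|x|-2$, and perturb it so that $f_{\varepsilon,s}'=T'\cdot(1+\varepsilon\phi_s)$.
As above, for a small $\varepsilon>0$ the function $s\mapsto\Xi(f_{\varepsilon,s},\log|f'_{\varepsilon,s}|)$ has a nondegenerate zero.
Extend the corresponding map smoothly across the central gap, with values less than~$-1.05$ and a single nondegenerate critical point.
Approximating in the $C^\infty$ topology, we obtain an affine family~$(R_s)$ of real polynomials and a nondegenerate zero~$s_*$ of $\Xi(R_s,\log|R_s'|)$.
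The polynomial $R\=R_{s_*}$ is unimodal on $[-1.1,1.1]$, and Proposition~\ref{p:criterion} applies to its maximal invariant set in this interval.

Let $v_*<-1.05$ be its critical value.
For a small $r>0$, let~$V$ be the union of the rectangle $V_0\=\{|\operatorname{Re}z|<1.05,\ |\operatorname{Im}z|<r\}$ and the $r^3$-neighborhood of $[v_*,-1]$.
Let~$V'$ be the component of $R^{-1}(V)$ that contains the critical point.
As $r\to0$, it shrinks to a subinterval of $(-1.03,1.03)$.
For~$z$ in~$V'$ we have $|\operatorname{Im}R(z)|\ge2|\operatorname{Im}z|$ if~$R(z)$ is in~$V_0$, and $|\operatorname{Im}z|=O(r^{3/2})$ otherwise.
So the closure of~$V'$ is contained in~$V_0$.
The proper map $R\colon V'\to V$ has a single critical point, which is simple, so it is quadratic-like by the Riemann--Hurwitz formula.
The same inequality shows that its nonescaping points are real.
Its Julia set is therefore the expanding Cantor set considered above.

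\partn{2}
We now add to~$R$ a term that makes the rest of the Julia set strongly repelling.
Let~$\Omega_r$ be the complex $r$-neighborhood of $X\=X^+\cup X^-$.
The local inverse of~$R$ at a point of~$X$ maps the nearby points of~$X$ into~$X$.
So for a small~$r$,
\begin{equation}\label{e:repel}
\dist(R(z),X)\ge\tfrac52\dist(z,X)\quad\text{and}\quad|R'(z)|\ge\tfrac52\quad\text{on }\Omega_r .
\end{equation}
The closure of~$\Omega_{r/2}$ has connected complement.
By Hilbert's lemniscate theorem~\cite[Theorem~5.5.8]{Ran95}, there is a polynomial~$Q$ with $|Q|<1$ on this closure and $|Q|>1$ outside~$\Omega_r$.
Replacing~$Q(z)$ by $Q(z)\overline{Q(\bar z)}$ and rescaling slightly, assume that~$Q$ is real and has no critical value of modulus~$1$.

As $m\to+\infty$ we have $Q^m\to0$ near the closure of~$\Omega_{r/2}$.
Recall that the data of a loop depend only on germs along~$X$.
Hence there are $s_m\to s_*$ such that the loops of $F\=R_{s_m}+Q^m$ are repulsive and satisfy~\eqref{e:closed} and~\eqref{e:open} for $\log|F'|$.

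Fix $\eta>0$ such that $\{|Q|\le1+\eta\}$ is contained in~$\Omega_r$, and such that~$Q'$ does not vanish where $1-\eta\le|Q|\le1+\eta$.
For large~$m$, every point with $|Q|\ge1+\eta$ escapes to infinity under~$F$.
So the filled Julia set of~$F$ is contained in~$\Omega_r$.
If one of its points~$z$ is outside~$\Omega_{r/2}$, then~\eqref{e:repel} implies $|Q(z)|^m\ge r/5$, and thus $|F'(z)|\ge m/C$.
On~$\Omega_{r/2}$ we have $|F'|>2$.
It follows that all the critical points of~$F$ escape, and that~$F$ is hyperbolic.

Let~$\cN^\pm$ be the part of the Julia set at distance less than~$r/2$ from~$X^\pm$.
By Remark~\ref{r:K}, property~(a) holds with~$K$ independent of~$m$.
Property~(b) then holds for large~$m$, and Proposition~\ref{p:criterion} applies to~$F$.
\qed

\section{Orbits of least energy}
\label{s:order}
Throughout this section we fix a map~$f$ in~$\cE$ that is not analytically conjugate to~$L$, and put $Z\=Z(f)$.
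By Theorem~\ref{t:GS}, the function~$\psi$ is not identically zero.
So the projection of~$Z$ to~$\T$ is a proper compact invariant set, and it has zero Lebesgue measure.
In particular, $Z$ is totally disconnected.
We show that, unless there is a tangency, $\sigma$ acts on~$Z$ like an interval exchange.

\subsection{The order}
For a full orbit~$\ux$ and a point~$z$ close to~$x_0$, let $(z_{-k})$ be the backward orbit of~$z$ that follows~$\ux$, and put
\[ H_{\ux}(z)\=\sum_{k\ge1}\frac{(\log f')'(z_{-k})}{(f^k)'(z_{-k})}\quad\text{and}\quad H(\ux)\=H_{\ux}(x_0). \]
The first function is jointly continuous in~$\ux$ and~$z$, and we have
\begin{equation}\label{e:H}
H(\sigma\ux)=\bigl((\log f')'(x_0)+H(\ux)\bigr)/f'(x_0).
\end{equation}
A \emph{tangency} is a pair $\ux$, $\uy$ in~$Z$ with $x_0=y_0$, $x_{-1}\ne y_{-1}$, and $H(\ux)=H(\uy)$.

Cut the circle at a point outside the projection of~$Z$.
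For~$\ux$ and~$\uy$ in~$Z$, write $\ux<\uy$ if $x_0<y_0$, or if $x_0=y_0$ and $H(\ux)>H(\uy)$.

\begin{lemm}\label{l:order}
If there is no tangency, then~$<$ is a total order that induces the topology of~$Z$, and~$\sigma$ and~$\sigma^{-1}$ are locally increasing.
\end{lemm}
\begin{proof}
If $\ux\ne\uy$ and $x_0=y_0$, then~$H$ separates the two orbits at the time they merge, and by~\eqref{e:H} it also separates them at time~$0$.
So the order is total.
By~\eqref{e:H} the homeomorphism~$\sigma$ is locally increasing, and hence so is its inverse.

For~$\ux$ in~$Z$, the inequality $\sum_{k\ge1}(\psi(z_{-k})-\psi(x_{-k}))\ge0$ reads $u(z)-u(x_0)\le\int_{x_0}^zH_{\ux}$.
Adding two such inequalities, we get
\[ \int_{x_0}^{y_0}(H_{\ux}-H_{\uy})\ge0 \]
for all~$\ux$ and~$\uy$ in~$Z$ with~$x_0$ close to~$y_0$.
Suppose now that $x_0=y_0$ and $H(\ux)>H(\uy)$.
For a nearby pair $\ux'$, $\uy'$ the integrand is positive, so $x_0'\le y_0'$ and $\ux'<\uy'$.
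Thus the relation~$<$ is open.
The order topology is then a Hausdorff topology that is coarser than the compact topology of~$Z$, so the two coincide.
\end{proof}

\subsection{Periodic ground states}
A \emph{connecting orbit} from a periodic orbit~$\cO$ to a periodic orbit~$\cO'$ is a nonperiodic full orbit~$\ux$ such that $\dist(x_k,\cO)\to0$ as $k\to-\infty$, and such that~$x_k$ is in~$\cO'$ for large~$k$.
There are countably many connecting orbits.

\begin{lemm}\label{l:connecting}
If there is no tangency and every ergodic ground state is periodic, then every element of~$Z$ is periodic or connecting.
\end{lemm}
\begin{proof}
Let~$\ua$ in~$Z$ have period~$n$, and let~$\uy$ in~$Z$ be close to~$\ua$, with $y_0\ne a_0$.
If $a_0<y_0$, then $\ua<\uy<\sigma^n\uy$ by expansion.
As~$\sigma^{-n}$ is increasing on an interval around~$\ua$, it follows by induction that $\ua<\sigma^{-jn}\uy<\uy$ for every $j\ge1$.
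The case $y_0<a_0$ is symmetric.
In both cases the whole past of~$\uy$ stays near the periodic orbit, and so converges to it.

Let~$\ux$ in~$Z$ be nonperiodic.
Each of its two limit sets supports a ground state, so it contains a periodic point.
Let~$\ua$ be one in the forward limit set.
If~$x_k$ were never equal to~$a_0$, then by the above the whole orbit would stay near the periodic orbit, and~$\ux$ would be periodic.
So~$\ux$ lands on a periodic orbit.
Now let~$\ua$ be in the backward limit set.
We have $x_k\ne a_0$ for~$k$ close to~$-\infty$, so by the above the past of~$\ux$ converges to the orbit of~$a_0$.
\end{proof}

\subsection{Nonperiodic ground states}
\label{ss:nonperiodic}
Suppose that there is no tangency, and that~$\mu$ is an ergodic ground state without atoms.
Let $Y\subseteq Z$ be the support of its lift.
We derive an equation satisfied by~$f$.

Every clopen subset of~$Y$ is a finite union of clopen intervals of~$Y$.
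So by Lemma~\ref{l:order} there is a partition of~$Y$ into clopen intervals $I_1<\dots<I_m$ of small diameter, such that~$\sigma$ maps each~$I_j$ increasingly onto an interval.
A \emph{gap} is a pair $\omega=(\ux,\uy)$ of consecutive points of~$Y$, and we put $Y_\omega\=\{\,\underline z\in Y\mid\underline z\le\ux\,\}$.
If both points of a gap~$\omega$ lie in~$I_j$, then~$\sigma\omega$ is a gap, and
\begin{equation}\label{e:exchange}
Y_{\sigma\omega}=\sigma\Bigl(Y_\omega\setminus\bigcup_{l<j}I_l\Bigr)\sqcup\bigsqcup_{\sigma I_l<\sigma I_j}\sigma I_l .
\end{equation}

\begin{lemm}\label{l:integer}
There is a nonzero, $\sigma$-invariant, finitely additive function~$D$ from the clopen subsets of~$Y$ to~$\Z$, such that $D(Y)=0$.
\end{lemm}
\begin{proof}
Let~$\mathscr G$ be the group of continuous functions $Y\to\Z$, modulo the functions $\xi-\xi\circ\sigma$ with~$\xi$ of the same kind.
It is generated by~$\one_Y$ and the functions~$\one_{Y_\omega}$.
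By expansivity, the two points of a gap cannot lie in a common~$I_j$ at all times.
So each gap is carried, through gaps, either forward to a gap between two of the~$I_j$, or backward to a gap between two of the~$\sigma I_j$.
By~\eqref{e:exchange}, the group~$\mathscr G$ is therefore generated by $\one_{I_1},\dots,\one_{I_m}$.

Consequently $\operatorname{Hom}(\mathscr G,\Z)$ spans $\operatorname{Hom}(\mathscr G,\R)$.
The latter space contains~$\mu$, which takes arbitrarily small positive values and so is not a multiple of an element of $\operatorname{Hom}(\mathscr G,\Z)$.
Hence $\operatorname{Hom}(\mathscr G,\Z)$ has rank at least~2, and it has a nonzero element that vanishes at~$\one_Y$.
\end{proof}

Let $\omega_i=(\ux^i,\uy^i)$ be the gap between~$I_i$ and~$I_{i+1}$.
Let $k_i\le+\infty$ be maximal such that, for each integer~$k$ with $1\le k\le k_i$, the two points of $\sigma^{-k}\omega_i$ lie in a common interval~$I_{j(i,k)}$.
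By~\eqref{e:exchange} there are integers~$n_j$ such that $D(Y_{\sigma\omega})=D(Y_\omega)+n_j$ for every gap~$\omega$ in~$I_j$.
For a H\"older function~$\xi$ on $\supp\mu$, put
\begin{equation}\label{e:gap}
D(\xi)\=\sum_{i=1}^{m-1}\sum_{k=0}^{k_i}\Bigl(D(Y_{\omega_i})-\sum_{l=1}^kn_{j(i,l)}\Bigr)\bigl(\xi(x^i_{-k})-\xi(y^i_{-k})\bigr).
\end{equation}
The first factor equals $D(Y_{\sigma^{-k}\omega_i})$ and is $O(k+1)$, and the second is exponentially small in~$k$.
So~$D$ is bounded in every H\"older norm.

\begin{lemm}\label{l:distribution}
If~$\xi$ is locally constant on $\supp\mu$, then~$D(\xi)$ is the integral of~$\xi(x_0)$ with respect to~$D$.
Moreover, $D(\log f')=0$.
\end{lemm}
\begin{proof}
The atoms of the partition $\bigvee_{0\le k<n}\sigma^{-k}\{I_1,\dots,I_m\}$ are intervals.
They are separated by the gaps $\sigma^{-k}\omega_i$ with $k<n$ and $k\le k_i$.
Let~$\xi_n$ be a function on~$Y$ that is constant on these atoms.
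Since $D(Y)=0$, summation by parts shows that its integral is given by~\eqref{e:gap}, with~$\xi_n$ evaluated at the two points of $\sigma^{-k}\omega_i$.
The terms with $k\ge n$ vanish.
This proves the first assertion.

The projections of the atoms to~$\T$ have exponentially small diameter.
So for a H\"older function~$\xi$ we can take~$\xi_n$ exponentially close to~$\xi(x_0)$, and then $\int\xi_n\dd D\to D(\xi)$.
For the same reason $\int\xi_n\circ\sigma\dd D\to D(\xi\circ f)$.
Hence $D(\xi\circ f)=D(\xi)$.
The second assertion follows, because $\log f'=\chi_{\inf}(f)+u\circ f-u$ on $\supp\mu$.
\end{proof}

\section{Selection between two periodic orbits}
\label{s:selection}
In this section~$f$ in~$\cE$ has exactly two ergodic ground states~$\delta^+$ and~$\delta^-$, supported on periodic orbits~$\cO^+$ and~$\cO^-$.
We also assume that every element of~$Z(f)$ is periodic or connecting.

The \emph{energy} of a connecting orbit~$\ux$ between these periodic orbits is $S(\ux)\=\sum_{k\in\Z}\psi(x_k)$.
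For~$i$ and~$j$ in $\{+,-\}$, let~$b_{ij}$ be the infimum of the energies of the connecting orbits from~$\cO^i$ to~$\cO^j$, and put $\bar b\=(b_{+-}+b_{-+})/2$.
A \emph{circuit} is a connecting orbit from one of the~$\cO^i$ to itself, or a pair of connecting orbits that join~$\cO^+$ and~$\cO^-$ in opposite directions.

\begin{prop}\label{p:selection}
At least one of the following holds:
\begin{enumerate}
\item[1.] Some circuit has zero energy;
\item[2.] Two of the numbers $b_{++}$, $b_{--}$, and~$\bar b$ are equal, and the infima that define them are attained;
\item[3.] The map~$f$ is tame.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that no circuit has zero energy.
Let~$N^i$ be a small open metric neighborhood of~$\cO^i$, and put $N\=N^+\cup N^-$.
Then~$f$ is injective on~$N$, it cannot map a point of one~$N^i$ into the other, and on the closure of~$N^i$ it expands the distance to~$\cO^i$ by a definite factor.
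An \emph{event} of an orbit segment is a time at which it is outside~$N$.

\partn{1}
We claim that there is~$M$ such that the sum of~$\psi$ along every segment with at least~$M$ events is at least~$1/M$.
Otherwise, take a counterexample for each~$M$, center it at its middle event, and pass to a limit.
We get an element of~$Z(f)$ that has an event, and so is a connecting orbit.
After following it, the segments stay for longer and longer times in the neighborhood of its final periodic orbit.
Centering them at the next event, we get a second connecting orbit in~$Z(f)$, which starts where the first one ends.
Two consecutive connecting orbits contain a circuit, a contradiction.

Consider a minimizing sequence for~$b_{ij}$.
By the claim its number of events is bounded.
Along a subsequence, the events form clusters of bounded length that drift apart.
In the limit we get a nonempty chain of consecutive connecting orbits from~$\cO^i$ to~$\cO^j$, of total energy at most~$b_{ij}$.
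It follows that~$b_{+-}$ and~$b_{-+}$ are attained, and that $b\=\min\{b_{++},b_{--},\bar b\}$ is positive.
If $b_{ii}=b$, then~$b_{ii}$ is attained too, because a closed chain with two or more links has energy at least~$2b$.
So if item~2 fails, exactly one of the three numbers equals~$b$.
Assuming this, we prove item~3.

\partn{2}
Let $P=P(t)$, $\zeta_t$, and~$m_t$ be as in~\eqref{e:RPF} for the potential~$-t\psi$, whose equilibrium state is~$\rho_t$.
For~$x$ in~$\cO^i$ we have $e^P\zeta_t(f(x))\ge(1+e^{-Ct})\zeta_t(x)$.
Multiplying along~$\cO^i$ gives $P\ge\log(1+e^{-Ct})$.
It also shows that~$\zeta_t$ varies by a factor~$e^{O(P)}$ on~$\cO^i$.
On the other hand, a backward orbit of a given point is determined by its events and by the choice of a preimage at each event.
By part~1 we get $P\le\log(1+de^{-t/M^2})$.

Put $r\=e^{-t^2}$, let~$B^i$ be the $r$-neighborhood of~$\cO^i$, and put $B\=B^+\cup B^-$ and $w_i\=\rho_t(B^i)$.
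By part~1, the ergodic theorem, and convexity,
\[ \rho_t(\T\setminus N)\le M^2\int\psi\dd\rho_t\le2M^2P(t/2)/t, \]
which is exponentially small.
Every point of $N\setminus B$ leaves~$N$ within~$Ct^2$ iterates.
Hence $w_++w_-\to1$.

There is a number~$z_i$ such that $\zeta_t=(1+o(1))z_i$ on~$B^i$.
We have $\psi=O(r)$ on~$B^i$, and the image of each component of~$B^i$ contains the next one.
So by~\eqref{e:RPF} these components have asymptotically equal $m_t$-measures, and
\[ m_t(B^i\cap f^{-1}(B^i))=e^{-P+O(tr)}m_t(B^i). \]
Since $tr=o(P)$, the exit set $B^i\setminus f^{-1}(B^i)$ has $\rho_t$-measure $(1+o(1))Pw_i$.
Let~$p_{ij}$ be the $\rho_t$-measure of the set of points of this exit set whose first return to~$B$ is in~$B^j$.
By recurrence and invariance,
\begin{equation}\label{e:flux}
p_{i+}+p_{i-}=(1+o(1))Pw_i\quad\text{and}\quad p_{+-}=p_{-+}.
\end{equation}

\partn{3}
We show that
\begin{equation}\label{e:rates}
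p_{ij}=z_i\,m_t(B^j)\,e^{-tb_{ij}+o(t)}.
\end{equation}
For the lower bound, fix a connecting orbit~$\ux$ from~$\cO^i$ to~$\cO^j$.
Pull back along~$\ux$ the component of~$B^j$ in which it lands.
After~$O(t^2)$ steps we get an interval in~$B^i$, whose $\rho_t$-measure is at least $C^{-1}z_im_t(B^j)e^{-tS(\ux)}$ by~\eqref{e:RPF}.
For large~$t$, all its points complete a passage from~$B^i$ to~$B^j$ at the same time.
By invariance, its measure is at most~$p_{ij}$.

For the upper bound, fix~$y$ in~$B^j$, and consider the first return segments that go from the exit set of~$B^i$ to~$y$.
Each has at least one event, and each of its stays in~$N$ lasts at most~$Ct^2$ iterates.
So at most $(Ct^2)^{k+1}$ of them have~$k$ events.
Move the endpoint of such a segment to~$\cO^j$, and extend it backwards along~$\cO^i$.
This produces a connecting orbit and changes the sum of~$\psi$ by~$O(r)$.
Thus this sum is at least $b_{ij}-O(r)$, and by part~1 it is also at least $\lfloor k/M\rfloor/M$.
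Summing over~$k$, the total weight of the segments is at most $t^Ce^{-tb_{ij}}$ for large~$t$.
Integrating over~$y$ with respect to~$m_t$ gives~\eqref{e:rates}.

\partn{4}
Since $z_im_t(B^i)=(1+o(1))w_i$ and $p_{+-}=p_{-+}$, we obtain from~\eqref{e:rates}
\[ p_{ii}=w_ie^{-tb_{ii}+o(t)}\quad\text{and}\quad p_{+-}=\sqrt{w_+w_-}\,e^{-t\bar b+o(t)}. \]
Together with~\eqref{e:flux}, this implies $P\ge e^{-tb+o(t)}$.
If $b=\bar b$, then $p_{ii}=o(Pw_i)$ for both~$i$, so $w_+/w_-\to1$ by~\eqref{e:flux}.
In this case $\rho_t\to(\delta^++\delta^-)/2$.
If $b=b_{++}$, then $p_{--}=o(Pw_-)$ and $p_{-+}=o(P\sqrt{w_+w_-})$, so $w_-=o(w_+)$ and $\rho_t\to\delta^+$.
The case $b=b_{--}$ is symmetric.
\end{proof}

\section{The codimension of the maps that are not tame}
\label{s:codim}
In this section we prove item~2 of the Main Theorem.
In~\S\ref{ss:equations} we attach two independent equations to each map that is not tame, and in~\S\ref{ss:count} we count them.

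\subsection{Two independent equations}
\label{ss:equations}

\begin{defi}
Let $k\ge0$.
An \emph{equation family} of order~$k$ is a family of real functions~$F_e$ on~$\cE$, indexed by a set of $k$-tuples~$e$ of full orbits, with the following property.
Each point of~$\cE$ has a complex neighborhood on which the~$F_e$ are holomorphic and uniformly bounded, and on which, for some $C,\kappa>0$ and~$\vartheta$ in $(0,1)$,
\begin{equation}\label{e:family}
|F_e-F_{e'}|\le C\vartheta^n\quad\text{if $\sigma^je$ and $\sigma^je'$ are $\kappa$-close for all $|j|\le n$}.
\end{equation}
A family of order~$0$ is a single function.
\end{defi}

\begin{prop}\label{p:equations}
There is a countable collection of equation families with the following property.
If~$f$ in~$\cE$ is not tame, then it has ground states~$\mu$ and~$\nu$, and there is a member~$F_e$ of one of the families, such that $F_e(f)=0$ and the differentials of~$F_e$ and of $\chi_\mu-\chi_\nu$ at~$f$ are linearly independent.
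The entries of~$e$ are in~$Z(f)$, and the order is~$0$ if~$f$ is analytically conjugate to~$L$.
\end{prop}

The proof is given after the following lemma.
Differentiating $f\circ\pi_f=\pi_f\circ L$, we find that the derivative of~$\varphi_f$ in the direction~$v$ is $\dot\varphi_v\circ\pi_f$, where
\begin{equation}\label{e:derivative}
\dot\varphi_v=\frac{v'+f''\xi_v}{f'}\quad\text{and}\quad\xi_v\=-\sum_{k\ge0}\frac{v\circ f^k}{(f^{k+1})'}.
\end{equation}
By bounded distortion, $\|\xi_v\|_{C^{1/2}}\le C\|v\|_{C^{1/2}}$.
In particular, $\xi_v\to0$ in~$C^{1/2}$ if $v\to0$ uniformly and~$v'$ stays bounded.
All the differentials considered below extend continuously to~$C^2(\T)$, in which~$E$ is dense.
So their independence can be tested on smooth functions~$v$.

\begin{lemm}\label{l:separate}
Let~$K$ be a compact subset of~$\T$ of zero Lebesgue measure, and let~$D$ be a bounded linear functional on $C^{1/2}(K)$.
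If $D(\dot\varphi_v)=0$ for every smooth~$v$, then $D(\one_B)=0$ for every clopen subset~$B$ of~$K$.
\end{lemm}
\begin{proof}
Take smooth functions $\eta_n\colon\T\to[0,1]$ that equal~$\one_B$ on~$K$ and satisfy $\int\eta_n\to0$.
Define~$v$ by $v(0)=0$ and $v'=f'\eta_n-\int f'\eta_n$.
As $n\to+\infty$ we have $v\to0$ uniformly with~$v'$ bounded, so $\dot\varphi_v\to\one_B$ in $C^{1/2}(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:equations}]
A map that is not tame has at least two ergodic ground states.
We distinguish four cases.

\partn{1}
\emph{There are three periodic ground states $\mu$, $\nu$, and~$\nu'$.}
Take $F\=\chi_\mu-\chi_{\nu'}$.
There are countably many such functions, and independence follows from Lemma~\ref{l:separate}.

This case includes the maps that are analytically conjugate to~$L$.
So in the other cases~\S\ref{s:order} applies.
In particular, by Lemma~\ref{l:separate} the differential of $\chi_\mu-\chi_\nu$ is nonzero for all distinct ground states~$\mu$ and~$\nu$.

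\partn{2}
\emph{There is a tangency $e=(\ux,\uy)$.}
Let~$F_e(g)$ be $H(\ux)-H(\uy)$, computed for the map~$g$.
These functions form one equation family of order~2.
Differentiating the series that defines~$H$, we get
\[ \mathrm dF_e(f)(v)=\int\frac{v''}{f'}\dd\alpha+O(\|v\|_{C^1}),\quad
\alpha\=\sum_{k\ge1}\left(\frac{\delta_{x_{-k}}}{(f^k)'(x_{-k})}-\frac{\delta_{y_{-k}}}{(f^k)'(y_{-k})}\right). \]
At least one of~$x_{-1}$ and~$y_{-1}$ is not periodic, say~$x_{-1}$.
It occurs once in~$\ux$.
It occurs at most once among the~$y_{-k}$, and then with $k\ge2$ and a smaller weight.
So~$\alpha$ has an atom at~$x_{-1}$.
Take~$v$ supported in a shrinking neighborhood of~$x_{-1}$, with $v''(x_{-1})=1$ and~$v''$ bounded.
Then $\mathrm dF_e(f)(v)$ has a nonzero limit, while $\mathrm d(\chi_\mu-\chi_\nu)(f)(v)\to0$.
This proves independence for any two distinct ground states.

\partn{3}
\emph{There is no tangency, and there is an ergodic ground state~$\mu$ without atoms.}
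Let~$\nu$ be another ergodic ground state.
With the notation of~\S\ref{ss:nonperiodic}, put $e\=(\ux^i,\uy^i)_{i<m}$ and $F_e(g)\=D(\varphi_g)$.
Then $F_e(f)=0$ by Lemma~\ref{l:distribution}.

Enclose the~$I_j$ in open sets~$O_j$ of small diameter with disjoint closures, each a finite union of elements of a fixed countable basis.
There are countably many possibilities for the sets~$O_j$ and the integers~$n_j$ and $D(Y_{\omega_i})$.
Once these are fixed, \eqref{e:gap} depends only on~$e$, and its terms are exponentially small in~$k$, uniformly in~$e$.
If two such tuples stay close at all times in $[-n,n]$, then their terms with $k\le n$ have the same coefficients, and are evaluated at exponentially close points.
This proves~\eqref{e:family}, so we have countably many equation families.

If the differentials were dependent, then by Lemma~\ref{l:separate} a nontrivial linear combination of~$D$ and $\mu-\nu$ would vanish on the clopen subsets of $\supp\mu\cup\supp\nu$.
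By invariance, it would vanish on all the clopen subsets of the natural extension of this set.
But~$D$ is nonzero and takes integer values, whereas $\mu-\nu$ takes arbitrarily small nonzero values.
Indeed, if~$\nu$ is periodic, take small clopen sets of positive $\mu$-measure away from its support.
Otherwise, finely subdivide a clopen set on which~$\mu$ and~$\nu$ differ.

\partn{4}
\emph{There is no tangency, and the ergodic ground states are two periodic measures $\mu=\delta^+$ and $\nu=\delta^-$.}
By Lemma~\ref{l:connecting}, item~1 or~2 of Proposition~\ref{p:selection} holds.
Fix a point~$a^i$ in each~$\cO^i$.
For a connecting orbit~$\ux$ from~$\cO^i$ to~$\cO^j$, put
\[ S_{\ux}(g)\=\lim\Bigl(\sum_{k=-n'}^{-1}\bigl(\varphi_g(x_k)-\chi_{\delta^i}(g)\bigr)+\sum_{k=0}^{n-1}\bigl(\varphi_g(x_k)-\chi_{\delta^j}(g)\bigr)\Bigr), \]
where $n,n'\to+\infty$ with $x_{-n'}\to a^i$ and $x_n=a^j$.
This is a linear function of~$\varphi_g$ that is bounded in every H\"older norm, and $S_{\ux}(f)=S(\ux)+u(a^j)-u(a^i)$.
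The terms in~$u$ cancel around a circuit.
Write~$S_{ij}$ for this function for a suitable connecting orbit from~$\cO^i$ to~$\cO^j$.
Then~$f$ is a zero of one of the countably many functions
\[ S_{ii},\qquad S_{+-}+S_{-+},\qquad S_{++}-S_{--},\qquad 2S_{ii}-S_{+-}-S_{-+}. \]
Call it~$F$.
In each case, one of the connecting orbits involved lands on a periodic orbit on which none of the others does.
Let~$y$ be a nonperiodic point of it.
Then~$y$ occurs only once in the orbits involved, and it is isolated in their union.
Take~$v$ supported in a shrinking neighborhood of~$y$, with $v'(y)=1$ and~$v'$ bounded.
By~\eqref{e:derivative}, $\mathrm dF(f)(v)$ has a nonzero limit, while $\mathrm d(\chi_\mu-\chi_\nu)(f)(v)\to0$.
\end{proof}

\subsection{Proof of item~2 of the Main Theorem}
\label{ss:count}
Fix~$\varepsilon$ in $(0,1/2)$.

\partn{1}
We first split the maps that are not tame into countably many classes.
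For each such~$f$, fix $\mu$, $\nu$, and~$F_e$ as in Proposition~\ref{p:equations}.
Choose a plane~$\Pi$, spanned by trigonometric polynomials with rational coefficients, on which the two differentials are independent.
Then choose a rational $\eta>0$, and elements $\alpha$, $\alpha'$, and~$\beta$ of a fixed countable dense subset of~$E^*$ that are $\eta$-close to the differentials at~$f$ of $\chi_\mu$, $\chi_\nu$, and~$F_e$.
If~$\eta$ is small, the map $\Theta\=(\alpha-\alpha',\beta)$ satisfies, in the maximum norm,
\begin{equation}\label{e:plane}
|\Theta(w)|\ge10\eta\|w\|\quad\text{for $w$ in }\Pi .
\end{equation}
Finally, choose a ball around~$f$ from a countable basis, and rational constants for which~\eqref{e:family} holds on it.
Take the ball so small that:
\begin{itemize}
\item The differential of every Lyapunov exponent, and of every member of the equation family, varies by at most~$\eta$ on the ball;
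\item For each~$n$, the tuples attached to the maps in the ball that use this equation family can be divided into $O(\vartheta^{-\varepsilon n})$ groups, so that any two tuples in a group are as in~\eqref{e:family}.
\end{itemize}
The first property follows from Cauchy's estimates.
The second follows from Lemma~\ref{l:entropy}, and it is trivial if the order is~$0$.
A \emph{class} is the set of maps for which the equation family and all these choices are the same.

\partn{2}
Fix a class~$\mathscr S$ and put $r\=\vartheta^n$.
Let~$f$ and~$g$ be in~$\mathscr S$.
Using the ground state~$\mu$ of~$f$, we get
\[ \chi_{\inf}(g)\le\chi_\mu(g)\le\chi_{\inf}(f)+\alpha(g-f)+2\eta\|g-f\| . \]
Exchanging~$f$ and~$g$, we conclude that $\chi_{\inf}(g)-\chi_{\inf}(f)$ is within $2\eta\|g-f\|$ of $\alpha(g-f)$.
The same holds with~$\alpha'$, so $|(\alpha-\alpha')(g-f)|\le4\eta\|g-f\|$.

Suppose in addition that the tuples of~$f$ and~$g$ are in the same group, and let~$e$ be that of~$f$.
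Then $F_e(f)=0$ and $|F_e(g)|\le Cr$, so $|\beta(g-f)|\le2\eta\|g-f\|+Cr$.
Altogether,
\[ |\Theta(g-f)|\le4\eta\|g-f\|+Cr . \]
If~$f$ and~$g$ are within~$O(r)$ of the same translate of~$\Pi$, then this and~\eqref{e:plane} imply $\|g-f\|=O(r)$.
So for each $C_0>0$, the $C_0r$-neighborhood of~$\mathscr S$ meets every translate of~$\Pi$ in a set covered by $O(r^{-\varepsilon})$ disks of radius~$O(r)$.
The plane~$\Pi$ lies in the span of finitely many~$v_n$.
By Fubini's theorem, uniformly for~$f_0$ in $L+E$,
\begin{equation}\label{e:probability}
\fm\{v\mid\dist(f_0+v,\mathscr S)\le C_0r\}=O(r^{2-\varepsilon}).
\end{equation}

\partn{3}
Restrict the family to a compact cube, on which it is $C_0$-Lipschitz, and take an $r$-dense subset of this cube with $O(r^{-q})$ points.
Let~$J_n(v)$ be the number of points~$\lambda$ of this subset with $\dist(f_\lambda+v,\mathscr S)\le C_0r$.
The set $\{\lambda\mid f_\lambda+v\in\mathscr S\}$ is covered by~$J_n(v)$ balls of radius~$r$.
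By~\eqref{e:probability} we have $\int J_n\dd\fm=O(r^{2-q-\varepsilon})$.
By Markov's inequality and the Borel--Cantelli lemma, for almost every~$v$ we have $J_n(v)\le r^{2-q-2\varepsilon}$ for all large~$n$.

If $q=1$, this bound is less than~$1$, so the set is empty.
If $q\ge2$, its Hausdorff dimension is at most $q-2+2\varepsilon$.
Taking the union over countably many classes and cubes, and then letting $\varepsilon\to0$ along a sequence, completes the proof of the Main Theorem.
\qed

\end{document}
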